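\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\pbb}{\mathbb{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Counting Proof of the Capacity of\\ Associated Subsequence Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Associated subsequence retrieval is an idealized form of a genome-wide association study. Each of $N$ random sequences of length $G$ carries a noisy binary label that depends, through an unknown function, on $L$ unknown positions, and these positions are to be found. Tahmasebi, Maddah-Ali and Motahari showed that the supremum of the achievable rates $Gh(L/G)/N$ is $h(\beta)-h(\alpha)$, where $\alpha$ is the noise level, $\beta$ is the probability of a positive label, and $h$ is the binary entropy function. They also showed that tolerating a small fraction of wrong positions leaves this capacity unchanged. We give a short proof of both theorems, based on counting binary words and on one application of Hoeffding's inequality. The same proof shows that above the capacity no algorithm finds any fixed positive fraction of the positions, except with vanishing probability. A brief supplement shows that below the capacity all the positions can be found exactly.
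\end{abstract}

\section{Introduction}

A genome-wide association study (GWAS) compares the genomes of many individuals in order to locate the few sites that influence a trait. Every participant has to be recruited and genotyped, so it matters how many participants are needed. Information theory has answered questions of this kind for DNA shotgun sequencing \cite{mbt} and for DNA storage \cite{sh}.

Tahmasebi, Maddah-Ali and Motahari \cite{tmm} modeled GWAS by the problem of \emph{associated subsequence retrieval}; a version with mixed populations appears in \cite{mixed}. One observes $N$ uniformly random sequences of length $G$ over an alphabet $\cX$. An unknown Boolean function is applied to $L$ unknown positions of each sequence, and its value is flipped with probability $\alpha$. The resulting label equals one with probability $\beta$. The main theorem of \cite{tmm} says that the threshold rate $Gh(L/G)/N$ for retrieving almost all the positions is $h(\beta)-h(\alpha)$. A second theorem gives the same threshold when a small error-rate $\epsilon$ is allowed, up to $\epsilon\approx0.075$.

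The problem belongs to the theory of screening experiments and support recovery, where the analogy with channel coding is well established \cite{mal,aas,sc}. For several such models, recovery is known to jump from nearly perfect to negligible at a single threshold. Examples of this all-or-nothing behavior include sparse regression \cite{rxz} and Bernoulli group testing \cite{tas,nwz}.

The contribution of this paper is a short proof of the two theorems of \cite{tmm}. The original proof, which is the only one we know of, has fourteen lemmas. It uses Sauer's lemma, joint typicality under approximate independence, data processing for $f$-divergences, a Fano inequality for approximate recovery, and the inequality $h(2xy)\le h(x)h(y)$. We need none of these, for the following reasons.

For achievability, we condition on all the data in the positions of a wrong candidate. The label words that this candidate can explain then form a fixed set. There are only $2^{o(N)}$ Boolean functions on $\cX^L$, so the set has at most about $2^{Nh(\alpha)}$ elements. Each typical label word has probability at most about $2^{-Nh(\beta)}$, and the capacity is read off from the product of these two numbers.

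For the converse, a second count shows that above the capacity no short list is likely to contain the true set of positions. Given a partly correct estimate, we try all $2^L$ possibilities for its correct part and complete each one to a candidate that explains the labels. By the achievability bound, the right guess leads almost to the truth. This produces a short list, so a partly correct estimate cannot exist.

Three ideas are taken from \cite{tmm}: an exhaustive typicality search, the fact that a random function is nearly unbiased on large subcubes (Lemma~\ref{lem:bal}, with the conditioning step in its proof), and the use of the decoder to improve a given estimate. Lemma~\ref{lem:list} is the classical counting form of the strong converse \cite{wolf}; for related bounds in group testing, see \cite{bja,sclist}. Niles-Weed and Zadik \cite{nwz} deduced the ``nothing'' half of an all-or-nothing theorem from the ``all'' half for noiseless channels, by studying a divergence as a function of the sample size. Our completion argument follows the same principle by combinatorial means. No result of these works is assumed below.

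Section~\ref{sec:model} recalls the model and Section~\ref{sec:results} states the results. The two capacity theorems are proved in full in Sections~\ref{sec:one} and~\ref{sec:two}, and Section~\ref{sec:conc} discusses the assumptions. The appendix treats exact retrieval and is not needed elsewhere.

\section{Problem Statement}\label{sec:model}

\subsection{Notation}

Logarithms are to base two, $[G]:=\{1,\dots,G\}$, and $h(p):=-p\log p-(1-p)\log(1-p)$. The alphabet $\cX$ has a fixed size $q\ge2$. We write $|\by|$ for the number of ones in a binary word $\by$, and $\oplus$ for addition modulo two.

An increasing sequence of positions is identified with its set of entries. A \emph{candidate} is an $L$-element subset of $[G]$. For candidates $\bs,\bt$ and real $k\ge0$, put
\begin{align*}
\dist(\bs,\bt)&:=|\bs\triangle\bt|=2|\bs\setminus\bt|,\\
\cB(\bs,k)&:=\{\bt:|\bs\setminus\bt|\le k\}.
\end{align*}
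We call $\bs$ and $\bt$ \emph{near} each other if $|\bs\setminus\bt|\le\sqrt L$, and \emph{far} otherwise. This relation is symmetric.

\subsection{System Model}

The model is that of \cite{tmm}. The following objects are drawn independently:
\begin{itemize}
\item the associated subsequence $\bS$, a uniform candidate;
\item a function $F:\cX^L\to\{0,1\}$, uniform among those that equal one at exactly $m$ points;
\item sequences $\bX_1,\dots,\bX_N$, uniform on $\cX^G$;
\item Bernoulli$(\alpha)$ bits $Z_1,\dots,Z_N$, forming a word $\bZ$.
\end{itemize}
Let $\bX:=(\bX_n)_{n\in[N]}$, and let $\bX_{n,\bt}\in\cX^L$ be the restriction of $\bX_n$ to a candidate $\bt$. For $g:\cX^L\to\{0,1\}$, we abbreviate the word $(g(\bX_{n,\bt}))_{n\in[N]}$ to $g(\bX_\bt)$. The word of labels is
\[
\bY=F(\bX_\bS)\oplus\bZ .
\]
Given any values of $\bS$ and $F$, the labels are i.i.d.\ Bernoulli$(\beta)$, where
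\[
\beta=\alpha+(1-2\alpha)\gamma,\qquad \gamma:=m/q^L .
\]

The constants $\alpha\in[0,1/2)$ and $\beta\in(\alpha,1-\alpha)$ are fixed, and hence so is $\gamma\in(0,1)$. For the model to exist, $\gamma q^L$ must be an integer for some $L$, and therefore for all large $L$. Limits are taken along parameter sequences with\footnote{In \cite{tmm}, $G,L,N$ are also strictly increasing. The sequence constructed in Section~\ref{sec:ach} eventually has this property, and our bounds do not require it.}
\[
G,L,N\to\infty,\qquad L/G\to0,\qquad m=o(N).
\]
The \emph{rate} is $\rho:=Gh(L/G)/N$. All our $o(\cdot)$ terms are uniform over candidates, functions, words and algorithms.

\begin{definition}
An algorithm maps the dataset $(\bX,\bY)$ to a candidate $\hat\bS$. Its error probabilities at tolerance $\epsilon>0$ are
\begin{align*}
P^{\rm WC}_\epsilon&:=\max_{\bs}\pbb\big(\dist(\hat\bS,\bS)>\epsilon L\mid\bS=\bs\big),\\
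P^{\rm AVG}_\epsilon&:=\pbb\big(\dist(\hat\bS,\bS)>\epsilon L\big)\le P^{\rm WC}_\epsilon .
\end{align*}
\end{definition}

\begin{definition}
A number $R>0$ is $\epsilon$-achievable if some parameter sequence with $\rho\ge R$ admits algorithms with $P^{\rm WC}_\epsilon\to0$. The supremum of these numbers is $C_\epsilon(\alpha,\beta)$. The supremum of the numbers that are $\epsilon$-achievable for every $\epsilon>0$ is the zero-error-rate capacity $C(\alpha,\beta)$.
\end{definition}

\section{Main Results}\label{sec:results}

Put $C^*:=h(\beta)-h(\alpha)>0$. The first statement is the main theorem of \cite{tmm}.

\begin{theorem}\label{thm:one}
$C(\alpha,\beta)=C^*$. Moreover, a single algorithm has $P^{\rm WC}_\epsilon\to0$ for every $\epsilon>0$, along every parameter sequence with $\limsup\rho<C^*$.
\end{theorem}

The next statement contains Theorem~2 of \cite{tmm}, which is its first assertion for sufficiently small $\epsilon$.

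\begin{theorem}\label{thm:two}
Let $\epsilon\in(0,2)$. Then $C_\epsilon(\alpha,\beta)=C^*$. Moreover, if $\liminf\rho>C^*$, then $P^{\rm AVG}_\epsilon\to1$ for every sequence of algorithms.
\end{theorem}

\begin{remark}
This range of $\epsilon$ is the largest possible, since any two candidates are at distance at most $2L$.
\end{remark}

The concluding section of \cite{tmm} asks for the capacity when $\hat\bS=\bS$ is required. By Theorem~\ref{thm:one} and the following supplement, it is again $C^*$.

\begin{theorem}\label{thm:exact}
If $\limsup\rho<C^*$, the algorithm of Theorem~\ref{thm:one} satisfies $\max_\bs\pbb(\hat\bS\ne\bs\mid\bS=\bs)\to0$.
\end{theorem}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

\subsection{Preliminaries}

Since $\gamma$ is fixed,
\begin{equation}\label{eq:small}
q^L=m/\gamma=o(N),
\end{equation}
and in particular $L\log L=o(N)$. The standard bounds $(G/L)^L\le\binom GL\le2^{Gh(L/G)}\le(eG/L)^L$ therefore give
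\begin{equation}\label{eq:count}
\binom GL=2^{N\rho+o(N)},\qquad G^L=2^{N\rho+o(N)}.
\end{equation}
A member of $\cB(\bs,k)$ is specified by its intersection with $\bs$ and at most $k$ further positions. Thus, for $0\le k\le L$,
\begin{equation}\label{eq:ball}
|\cB(\bs,k)|\le2^LG^k=2^{N\rho k/L+o(N)}.
\end{equation}

For $p\in\{\alpha,\beta\}$, define the set of typical words
\[
\cT_p:=\big\{\by\in\{0,1\}^N:\big||\by|-pN\big|\le N^{2/3}\big\}.
\]
By Chebyshev's inequality, given any value of $\bS$,
\begin{equation}\label{eq:lln}
\bZ\in\cT_\alpha\ \text{ and }\ \bY\in\cT_\beta\ \text{ with probability }1-o(1).
\end{equation}
From $\binom Nj\le2^{Nh(j/N)}$ and the continuity of $h$,
\begin{equation}\label{eq:size}
|\cT_p|\le2^{Nh(p)+o(N)}.
\end{equation}
Finally, let $\mathbf V$ consist of $N$ independent bits whose means are all within $1/L$ of $p$. Then
\begin{equation}\label{eq:mass}
\pbb(\mathbf V=\by)\le2^{-Nh(p)+o(N)}\quad\text{for every }\by\in\cT_p .
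\end{equation}
This is trivial for $p=0$. Otherwise it follows by taking the logarithm of the upper bound $(p+1/L)^{|\by|}(1-p+1/L)^{N-|\by|}$.

We also use Hoeffding's inequality \cite{hoef}: the average of $n$ i.i.d.\ bits differs from its mean by at least $\delta$ with probability at most $2e^{-2n\delta^2}$.

\subsection{Achievability}\label{sec:ach}

Call a candidate $\bt$ \emph{consistent} if
\[
\bY\oplus g(\bX_\bt)\in\cT_\alpha\quad\text{for some }g:\cX^L\to\{0,1\}.
\]

\textit{Algorithm:} Output the lexicographically first consistent candidate, or a fixed candidate if none is consistent.

\textit{Analysis of the algorithm:} A \emph{subcube} of dimension $k$ is a subset of $\cX^L$ obtained by fixing $L-k$ coordinates. Call a function \emph{balanced} if its average over every subcube of dimension greater than $\sqrt L$ is within $1/L$ of $\gamma$.

\begin{lemma}\label{lem:bal}
$F$ is balanced with probability $1-o(1)$.
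\end{lemma}

\begin{IEEEproof}
Let $F'$ have i.i.d.\ Bernoulli$(\gamma)$ values. Its number of ones is binomial, with $q^L+1$ possible values and mode $\gamma q^L=m$. Conditioned on having $m$ ones, $F'$ is distributed as $F$. Hence, for every set $\mathcal G$ of functions,
\begin{equation}\label{eq:iid}
\pbb(F\in\mathcal G)\le(q^L+1)\,\pbb(F'\in\mathcal G).
\end{equation}
There are $(q+1)^L$ subcubes. By \eqref{eq:iid} and Hoeffding's inequality, $F$ is unbalanced with probability at most
\[
2(q^L+1)(q+1)^L\exp\big(-2q^{\sqrt L}/L^2\big),
\]
which tends to zero.
\end{IEEEproof}

The next lemma is used here with $\theta=1$, and in Section~\ref{sec:two} with $\theta=\epsilon/2$.

\begin{lemma}\label{lem:key}
Fix $\theta\in(0,1]$ and suppose that $\limsup\theta\rho<C^*$. Given $\bS=\bs$, with probability $1-o(1)$, the candidate $\bs$ is consistent and every consistent member of $\cB(\bs,\theta L)$ is near $\bs$.
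\end{lemma}

\begin{IEEEproof}
Work conditionally on $\bS=\bs$. Let $\mathcal E$ be the event that $F$ is balanced, $\bZ\in\cT_\alpha$ and $\bY\in\cT_\beta$. It has probability $1-o(1)$ by Lemma~\ref{lem:bal} and \eqref{eq:lln}. On $\mathcal E$, the choice $g=F$ shows that $\bs$ is consistent.

Fix $\bt$ far from $\bs$. Condition further on a balanced value of $F$ and on $(\bX_{n,\bt})_{n\in[N]}$. The vectors $\bX_{n,\bs}$ are then independent, and each is uniform on a subcube of dimension $|\bs\setminus\bt|>\sqrt L$. So the labels are independent, with means within $1/L$ of $\beta$. By \eqref{eq:mass}, $\bY$ takes each value in $\cT_\beta$ with probability at most $2^{-Nh(\beta)+o(N)}$.

Under the same conditioning, the values of $\bY$ that make $\bt$ consistent form a fixed set, namely the words $g(\bX_\bt)\oplus\mathbf z$ with $g$ arbitrary and $\mathbf z\in\cT_\alpha$. By \eqref{eq:small} and \eqref{eq:size}, their number is at most $2^{q^L}|\cT_\alpha|\le2^{Nh(\alpha)+o(N)}$. Multiplying the two bounds and averaging, we get
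\[
\pbb(\mathcal E\text{ holds and }\bt\text{ is consistent})\le2^{-NC^*+o(N)}.
\]
By \eqref{eq:ball}, the sum of these probabilities over all far $\bt\in\cB(\bs,\theta L)$ is at most $2^{N(\theta\rho-C^*)+o(N)}=o(1)$.
\end{IEEEproof}

Suppose that $\limsup\rho<C^*$. Every candidate lies in $\cB(\bs,L)$, so Lemma~\ref{lem:key} with $\theta=1$ gives $\dist(\hat\bS,\bs)\le2\sqrt L$ with probability $1-o(1)$, uniformly in $\bs$. Hence $P^{\rm WC}_\epsilon\to0$ for every $\epsilon>0$.

For $0<R<R'<C^*$, the parameters $m=\gamma q^L$, $N=Lq^L$ and $G=\lceil2^{R'q^L}\rceil$ have $\rho\to R'$ by \eqref{eq:count}. Discarding finitely many terms, we see that $R$ is $\epsilon$-achievable for every $\epsilon>0$. Thus $C(\alpha,\beta)\ge C^*$.

\subsection{Converse Proof}\label{sec:conv}

\begin{lemma}\label{lem:list}
Let $\cL=\cL(\bX,\bY)$ be a list of at most $M$ candidates, computed from the dataset. Then
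\[
\pbb(\bS\in\cL)\le M\,2^{N(C^*-\rho)+o(N)}+o(1).
\]
\end{lemma}

\begin{IEEEproof}
Condition on $\bX$ and $F$, which does not change the law of $(\bS,\bZ)$. The values $\bS=\bs$ and $\bY=\by$ now determine $\bZ$. By \eqref{eq:count} and \eqref{eq:mass},
\[
\pbb(\bS=\bs,\ \bY=\by,\ \bZ\in\cT_\alpha\mid\bX,F)\le2^{-N\rho-Nh(\alpha)+o(N)}.
\]
Sum this over the pairs with $\by\in\cT_\beta$ and $\bs\in\cL(\bX,\by)$, of which there are at most $M2^{Nh(\beta)+o(N)}$ by \eqref{eq:size}. Then average over $\bX$ and $F$, and use \eqref{eq:lln} for the remaining outcomes.
\end{IEEEproof}

Let $R>C^*$, and choose $\epsilon>0$ with $(1-\epsilon/2)R>C^*$. For any algorithm working at rates $\rho\ge R$, apply Lemma~\ref{lem:list} to $\cL=\cB(\hat\bS,\epsilon L/2)$. By \eqref{eq:ball},
\[
1-P^{\rm AVG}_\epsilon\le2^{N(C^*-(1-\epsilon/2)\rho)+o(N)}+o(1)=o(1).
\]
So $R$ is not $\epsilon$-achievable, and Theorem~\ref{thm:one} follows.

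\begin{remark}
As in \cite{tmm}, the achievability holds for any prior on $\bS$. Likewise, the converse just given holds for any prior on the functions with $m$ ones.
\end{remark}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

Theorem~\ref{thm:one} gives $C_\epsilon(\alpha,\beta)\ge C^*$, so it suffices to prove the last assertion. Put $\theta:=\epsilon/2<1$, and choose $R$ with
\[
\theta R<C^*<R<\liminf\rho .
\]
We may assume that $\rho\to R$. Indeed, increase the number of samples to $\lceil Gh(L/G)/R\rceil$ and let the algorithm ignore the new ones. This preserves its error probability and the condition $m=o(N)$. From now on, $N$ and the notion of consistency refer to the enlarged dataset.

Let $\hat\bS$ be the output of the algorithm. For each subset $\bw\subseteq\hat\bS$ that is contained in some consistent candidate, let $\bt_\bw$ be the lexicographically first such candidate. Define
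\[
\cL:=\bigcup_{\bw}\cB(\bt_\bw,\sqrt L).
\]
By \eqref{eq:ball}, this list has at most $2^L\cdot2^{N\rho/\sqrt L+o(N)}=2^{o(N)}$ members. Since $R>C^*$, Lemma~\ref{lem:list} gives $\pbb(\bS\in\cL)=o(1)$.

Since $\theta R<C^*$, the conclusion of Lemma~\ref{lem:key} holds with probability $1-o(1)$. Suppose that it holds and that the algorithm succeeds, that is, $|\bS\setminus\hat\bS|\le\theta L$. Take $\bw=\hat\bS\cap\bS$. The consistent candidate $\bS$ contains $\bw$, so $\bt_\bw$ is defined. Since $\bt_\bw\supseteq\bw$,
\[
|\bS\setminus\bt_\bw|\le|\bS\setminus\hat\bS|\le\theta L .
\]
Thus $\bt_\bw$ is a consistent member of $\cB(\bS,\theta L)$. It is therefore near $\bS$, which means that $\bS\in\cL$. Consequently,
\[
1-P^{\rm AVG}_\epsilon\le\pbb(\bS\in\cL)+o(1)=o(1),
\]
and Theorem~\ref{thm:two} is proved.

\section{Conclusion and Discussion}\label{sec:conc}

Both capacity theorems of \cite{tmm} follow from two counts. Lemma~\ref{lem:key} counts the label words that a wrong candidate can explain, and Lemma~\ref{lem:list} counts the pairs of a candidate and a label word that a list can cover. We close with three comments on the scope of the argument.
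\begin{itemize}
\item In Theorems~\ref{thm:one} and~\ref{thm:two}, the uniform prior on $F$ enters only through Lemma~\ref{lem:bal}. They hold for any prior on the functions with $m$ ones under which $F$ is balanced with high probability.
\item The assumption $m=o(N)$ is what makes the search over all functions free of cost. Our bounds do not determine the threshold when $m$ is proportional to $N$.
\item Like the algorithm of \cite{tmm}, ours is exhaustive. We make no claim about efficient retrieval.
\end{itemize}

\appendices

\section{Proof of Theorem \ref{thm:exact}}

By Lemma~\ref{lem:key} with $\theta=1$, it remains to exclude the candidates $\bt\ne\bs$ that are near $\bs$. Put $v:=\gamma(1-\gamma)$.

For each $j\in[L]$, the set $\cX^L$ splits into $q^{L-1}$ \emph{lines}, the one-dimensional subcubes whose free coordinate is $j$. The i.i.d.\ function $F'$ is nonconstant on each of these lines independently, with probability at least $2v$. By \eqref{eq:iid} and Hoeffding's inequality, except with probability
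\[
2L(q^L+1)\exp(-2v^2q^{L-1})=o(1),
\]
the function $F$ is nonconstant on at least a fraction $v$ of the lines in every direction. Condition on such a value of $F$ and on $\bS=\bs$.

Fix $\bt\ne\bs$, a function $g$, and a position $i\in\bs\setminus\bt$. Once all entries of $\bX_n$ except the $i$th are revealed, $g(\bX_{n,\bt})$ is determined, while $\bX_{n,\bs}$ is uniform on a line. With probability at least $v$, the function $F$ is nonconstant on this line. Hence
\[
\pbb\big(F(\bX_{n,\bs})\ne g(\bX_{n,\bt})\big)\ge v/q .
\]
The bits of $\bY\oplus g(\bX_\bt)$ are therefore i.i.d.\ with mean at least $\alpha+c$, where $c:=(1-2\alpha)v/q>0$. By Hoeffding's inequality, for large $N$ this word lies in $\cT_\alpha$ with probability at most $2e^{-c^2N}$.

Since $\rho$ is bounded, \eqref{eq:small} and \eqref{eq:ball} show that there are only $2^{o(N)}$ pairs $(\bt,g)$ with $\bt$ near $\bs$. By the union bound, $\bs$ is the only consistent candidate with probability $1-o(1)$, uniformly in $\bs$. This proves Theorem~\ref{thm:exact}.

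\end{document}
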